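# Recollements, tensor products and opposite algebras: a proof from one bimodule triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that a recollement of derived categories of algebras induces recollements for tensor product algebras and for opposite algebras. We prove both statements by one short argument. The canonical triangle of the regular module is already a triangle of bimodules, so it can be tensored on either side. No existence criterion for recollements is needed. We also give direct proofs of Han's two applications, to Hochschild cohomology and to smoothness.

## 1. Introduction

Let $k$ be a field and $\otimes=\otimes_k$. Algebras are arbitrary unital associative $k$-algebras, and functors are $k$-linear. We write $D(A)$ for the unbounded derived category of right $A$-modules, and $A^e=A^{\rm op}\otimes A$.

A *recollement* [BBD] of $\mathcal T$ relative to $\mathcal T_1$ and $\mathcal T_2$ consists of triangle functors $i_*:\mathcal T_1\to\mathcal T$ and $j^*:\mathcal T\to\mathcal T_2$ such that:

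- **(R1)** there are adjunctions $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$;
- **(R2)** $i_*$, $j_!$ and $j_*$ are fully faithful;
- **(R3)** $j^*i_*=0$;
- **(R4)** for each $M\in\mathcal T$, the counits and units form triangles
$$j_!j^*M\to M\to i_*i^*M\to,\qquad i_*i^!M\to M\to j_*j^*M\to .$$

A recollement of $D(A)$ relative to $D(A_1)$ and $D(A_2)$ is *standard*, and *defined by* $Y\in D(A^{\rm op}\otimes A_1)$ and $X\in D(A_2^{\rm op}\otimes A)$, if $i^*\cong-\otimes^L_AY$ and $j_!\cong-\otimes^L_{A_2}X$. In this case put
$$Y^*=\operatorname{RHom}_{A_1}(Y,A_1),\qquad X^*=\operatorname{RHom}_A(X,A).$$

The main result of [Han] is the following.

**Theorem A** ([Han, Theorems 1 and 2]). *Let $Y$ and $X$ define a standard recollement of $D(A)$ relative to $D(A_1)$ and $D(A_2)$.*

1. *For every algebra $B$, the complexes $B\otimes Y$ and $B\otimes X$ define a standard recollement of $D(B\otimes A)$ relative to $D(B\otimes A_1)$ and $D(B\otimes A_2)$. Its functors are*
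$$\begin{aligned}
I^*&\cong-\otimes^L_AY, & I_*&\cong\operatorname{RHom}_{A_1}(Y,-), & I^!&\cong\operatorname{RHom}_A(Y^*,-),\\
J_!&\cong-\otimes^L_{A_2}X, & J^*&\cong\operatorname{RHom}_A(X,-), & J_*&\cong\operatorname{RHom}_{A_2}(X^*,-).
\end{aligned}$$
2. *The complexes $Y^*$ and $X^*$ define a standard recollement of $D(A^{\rm op})$ relative to $D(A_1^{\rm op})$ and $D(A_2^{\rm op})$.*

Han gives two applications. Write $C(A)=\operatorname{RHom}_{A^e}(A,A)$ for the Hochschild cochain complex. Call $A$ *smooth* if it has finite projective dimension over $A^e$.

**Theorem B** ([Han, Theorem 4]). *In the situation of Theorem A, let $P=X^*\otimes^L_{A_2}X$ and $Q=\operatorname{RHom}_{A_1}(Y,Y)$. There are triangles in $D(k)$*
$$\begin{aligned}
&\operatorname{RHom}_{A^e}(A,P)\to C(A)\to C(A_1)\to,\\
&\operatorname{RHom}_{A^e}(Q,A)\to C(A)\to C(A_2)\to,\\
&\operatorname{RHom}_{A^e}(Q,P)\to C(A)\to C(A_1)\oplus C(A_2)\to,
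\end{aligned}$$
*in which the maps out of $C(A)$ induce homomorphisms of graded cohomology rings.*

**Theorem C** ([Han, Theorem 3]). *Suppose $D(A)$ admits a recollement, not necessarily standard, relative to $D(A_1)$ and $D(A_2)$. Then $A$ is smooth if and only if $A_1$ and $A_2$ are smooth.*

The convention that functors are $k$-linear is implicit in [Han], and Theorem C requires it. For example, $k=\mathbb F_p(t)$ and $k(t^{1/p})$ are isomorphic rings, but only the first is smooth over $k$.

### Previous proofs

Han deduces Theorem A from the existence criterion for recollements of König, Jørgensen and Nicolás–Saorín [Kö, Jø, NS]. For part 1 he checks compactness, self-compactness, exceptionality, orthogonality and generation for two objects, and computes their endomorphism algebras. He then repeats Jørgensen's construction and identifies the functors. Part 2 is a second verification of the criterion, which uses part 1 twice.

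Two other routes rest on larger theories. A referee's proof of part 2, mentioned in [Han, Remark 2], uses the correspondence between smashing subcategories and idempotent ideals. For dg categories, the counterpart of part 1 is the compatibility of dg quotients with tensor products [Dr].

Han's proof of Theorem B follows König–Nagase [KN] and uses the octahedral axiom. His proof of Theorem C first makes the recollement standard, using the existence criterion and homological epimorphisms of dg algebras. It then applies the theorem of [AKLY] on global dimension in recollements, together with classical inequalities for the global dimension of tensor products. See [CCZ] for recent extensions of that theorem.

### What is new

The theorems are Han's, and the contribution is the proof. Han obtains a triangle of bimodules $P\to A\to Q\to$ as a consequence of Theorem A(1). We reverse the order. We derive this triangle directly from the axioms (Proposition 3), and both parts of Theorem A follow at once by tensoring. Theorem B then comes from one algebra of triangular matrices, and Theorem C from the behaviour of adjoint functors on cohomological degrees.

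We use no existence criterion, self-compact objects, smashing subcategories, dg quotients, homological epimorphisms or theorems on global dimension. Our only inputs on derived categories are the basic facts (F1) and (F2) below. Sections 2 and 3 contain the whole proof of Theorem A.

Several ideas are borrowed. Encoding a decomposition of a category by a triangle on the diagonal bimodule, or on a monoidal unit, is familiar from [Ku, Ho]. Lemma 1 is the usual formalism of dual pairs (see [Jo]). Lemma 2 is well known (see [BBD, §1.4] and [JYZ, §2.2]). The construction in Lemma 4 is Keller's [Ke2]. We include proofs of all three lemmas.

## 2. Notation and two formal lemmas

Write $D(R,S)=D(R^{\rm op}\otimes S)$ for the derived category of $R$-$S$-bimodules. Thus $D(k,S)=D(S)$ and $D(R,k)=D(R^{\rm op})$.

**Juxtaposition of complexes denotes the derived tensor product.** For $U\in D(R,S)$ and $V\in D(S,T)$ we write $UV=U\otimes^L_SV$. For a morphism $f$ we write $Uf=1_U\otimes f$ and $fV=f\otimes1_V$. Composition of morphisms is written $\circ$.

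We use the following standard facts [Ke1].

- **(F1)** The derived tensor product is associative, unital, and a triangle functor in each variable. For $U\in D(R,S)$, the functors $(-)U$ and $U(-)$ have right adjoints $\operatorname{RHom}_S(U,-)$ and $\operatorname{RHom}_{R^{\rm op}}(U,-)$. These constructions commute with forgetting outer actions, because over a field a K-projective complex of bimodules is K-projective on each side. Forgetting an action detects isomorphisms and zero objects.
- **(F2)** An object of $D(S)$ is compact if and only if it is perfect. A strictly full triangulated subcategory of $D(S)$ that contains $S$ and is closed under coproducts equals $D(S)$.

**Lemma 1.** *Let $U\in D(R,S)$ be perfect over $S$, and put $U^*=\operatorname{RHom}_S(U,S)$. There are morphisms*
$$\eta_U:R\to UU^*\ \text{ in }D(R,R),\qquad \varepsilon_U:U^*U\to S\ \text{ in }D(S,S)$$
*such that, for every algebra $B$, tensoring with $\eta_U$ and $\varepsilon_U$ gives the unit and counit of both adjunctions*
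$$(-)U:D(B,R)\rightleftarrows D(B,S):(-)U^*,\qquad U^*(-):D(R,B)\rightleftarrows D(S,B):U(-).$$
*The left adjoints are written on the left. In particular, $(-)U^*\cong\operatorname{RHom}_S(U,-)$.*

*Proof.* Let $\varepsilon$ be evaluation. For $N\in D(B,S)$, the map $NU^*\to\operatorname{RHom}_S(U,N)$ adjoint to $N\varepsilon$ is invertible. Indeed, we may forget the left actions, and then the claim holds for $U=S$ and hence for every perfect $U$. So we have bijections
$$\operatorname{Hom}(M,NU^*)\to\operatorname{Hom}(MU,N),\qquad f\mapsto N\varepsilon\circ fU .$$
Let $\eta:R\to UU^*$ correspond to $1_U$, so that $U\varepsilon\circ\eta U=1_U$. The endomorphism $\varepsilon U^*\circ U^*\eta$ of $U^*$ corresponds to
$$\varepsilon\circ\varepsilon U^*U\circ U^*\eta U=\varepsilon\circ U^*U\varepsilon\circ U^*\eta U=\varepsilon ,$$
so $\varepsilon U^*\circ U^*\eta=1_{U^*}$. Tensoring these two identities with an object, on the left or on the right, gives the unit–counit identities of the two adjunctions. ∎

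**Lemma 2.** *Assume (R1) and (R3), that $i_*$ and $j_!$ are fully faithful, and that the first triangle of (R4) exists for every object. Then the functors form a recollement.*

*Proof.* The unit $N\to j^*j_!N$ is invertible, so
$$\operatorname{Hom}(N,j^*j_*N')\cong\operatorname{Hom}(j_!N,j_*N')\cong\operatorname{Hom}(j^*j_!N,N')\cong\operatorname{Hom}(N,N').$$
The composite is induced by the counit $j^*j_*N'\to N'$, which is therefore invertible. Hence $j_*$ is fully faithful.

Complete the unit to a triangle $K\to M\to j_*j^*M\to$. Then $j^*K=0$, so the first triangle for $K$ gives $K\cong i_*K'$ for some $K'$. By (R3), $\operatorname{Hom}(i_*-,j_*-)=0$. Hence $i_*K'\to M$ induces bijections
$$\operatorname{Hom}(N,K')\cong\operatorname{Hom}(i_*N,i_*K')\cong\operatorname{Hom}(i_*N,M).$$
This is the universal property of the counit $i_*i^!M\to M$, so our triangle is the second triangle of (R4). ∎

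## 3. Proof of Theorem A

Let $Y$ and $X$ define a standard recollement. The functors $i_*$ and $j^*$ have right adjoints, so they preserve coproducts. Their left adjoints therefore preserve compact objects. Thus $Y\cong i^*A$ is perfect over $A_1$, and $X\cong j_!A_2$ is perfect over $A$. By uniqueness of adjoints we may take
$$i^*=(-)Y,\qquad i_*=(-)Y^*,\qquad j_!=(-)X,\qquad j^*=(-)X^*,$$
with the units and counits of Lemma 1.

**Proposition 3.** *The following hold in the derived categories of bimodules.*

- *(a) The maps $\varepsilon_Y:Y^*Y\to A_1$ and $\eta_X:A_2\to XX^*$ are invertible.*
- *(b) $Y^*X^*=0$ and $XY=0$.*
- *(c) There is a triangle $X^*X\xrightarrow{\ \varepsilon_X\ }A\xrightarrow{\ \eta_Y\ }YY^*\to$ in $D(A,A)$.*

*Proof.* For (a) and (b) we may forget the left actions. The maps in (a) become the counit $i^*i_*A_1\to A_1$ and the unit $A_2\to j^*j_!A_2$, which are invertible by (R2). The objects in (b) become $j^*i_*A_1$ and $i^*j_!A_2$. They vanish because $j^*i_*=0$ and $i^*j_!$ is left adjoint to $j^*i_*$.

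For (c), choose a triangle $X^*X\xrightarrow{\varepsilon_X}A\xrightarrow{q}W\to$ in $D(A,A)$. By Lemma 1 and (b),
$$\operatorname{Hom}_{D(A,A)}(X^*X,YY^*[n])\cong\operatorname{Hom}_{D(A,A_1)}(X^*XY,Y[n])=0\qquad(n\in\mathbb Z).\tag{1}$$
So $\eta_Y=h\circ q$ for some $h:W\to YY^*$ in $D(A,A)$. It remains to show that $h$ is invertible, and again we may forget the left action.

By (R4) and uniqueness of cones, there is an isomorphism $g:YY^*\to W$ in $D(A)$ with $g\circ\eta_Y=q$. Then $h\circ g\circ\eta_Y=\eta_Y$. Since $i_*$ is fully faithful, the universal property of the unit $\eta_Y:A\to i_*i^*A$ gives $h\circ g=1$. Hence $h$ is invertible. ∎

**Proof of Theorem A.** For any algebra $B$, consider the following two systems of functors.

| | on $D(B,A_1)$, $D(B,A)$, $D(B,A_2)$ | on $D(A_1,B)$, $D(A,B)$, $D(A_2,B)$ |
|---|---|---|
| $I^*$ | $(-)Y$ | $Y^*(-)$ |
| $I_*$ | $(-)Y^*$ | $Y(-)$ |
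| $I^!$ | $\operatorname{RHom}_A(Y^*,-)$ | $\operatorname{RHom}_{A^{\rm op}}(Y,-)$ |
| $J_!$ | $(-)X$ | $X^*(-)$ |
| $J^*$ | $(-)X^*$ | $X(-)$ |
| $J_*$ | $\operatorname{RHom}_{A_2}(X^*,-)$ | $\operatorname{RHom}_{A_2^{\rm op}}(X,-)$ |

In both systems, (R1) holds by Lemma 1 and (F1). By (a), the counit $I^*I_*\to1$ and the unit $1\to J^*J_!$ are invertible, so $I_*$ and $J_!$ are fully faithful. By (b), $J^*I_*=0$. Tensoring (c) with an object $M$, on the appropriate side, gives the first triangle of (R4). By Lemma 2, both systems are recollements.

The second system with $B=k$ is part 2. The first system, with $B^{\rm op}$ in place of $B$, is part 1. Indeed, $D(B^{\rm op},A)=D(B\otimes A)$, and cancelling $B$ gives
$$-\otimes^L_{B\otimes A}(B\otimes Y)\cong-\otimes^L_AY,\qquad -\otimes^L_{B\otimes A_2}(B\otimes X)\cong-\otimes^L_{A_2}X .$$
The stated formulas for $I_*$ and $J^*$ follow from the last sentence of Lemma 1. ∎

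For the applications, put $P=X^*X$ and $Q=YY^*\cong\operatorname{RHom}_{A_1}(Y,Y)$. Composing the embeddings of the two systems gives fully faithful triangle functors
$$\begin{aligned}
\Psi&:D(A_1,A_1)\to D(A,A), & N&\mapsto YNY^*, & \Psi(A_1)&=Q,\\
\Phi&:D(A_2,A_2)\to D(A,A), & N&\mapsto X^*NX, & \Phi(A_2)&=P.
\end{aligned}\tag{2}$$

## 4. Proof of Theorem B

Represent $P$ and $Q$ by K-projective complexes of $A^e$-modules. By Proposition 3(c), $A$ is isomorphic in $D(A^e)$ to the cone $M$ of a chain map $Q[-1]\to P$. So $M$ is K-projective, and there is a degreewise split exact sequence $0\to P\to M\to Q\to0$.

In this section, $\operatorname{Hom}$ and $\operatorname{End}$ denote complexes of $A^e$-linear maps. Let $E\subseteq\operatorname{End}(M)$ be the dg subalgebra of maps preserving $P$. With respect to the graded splitting $M=P\oplus Q$,
$$E=\begin{pmatrix}\operatorname{End}(P)&\operatorname{Hom}(Q,P)\\0&\operatorname{End}(Q)\end{pmatrix}.$$
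The quotient $\operatorname{End}(M)/E=\operatorname{Hom}(P,Q)$ is acyclic by (1). So $E\hookrightarrow\operatorname{End}(M)$ is a quasi-isomorphism of dg algebras. Projecting to the diagonal entries gives exact sequences of complexes
$$\begin{aligned}
&0\to\operatorname{Hom}(M,P)\to E\to\operatorname{End}(Q)\to0,\\
&0\to\operatorname{Hom}(Q,M)\to E\to\operatorname{End}(P)\to0,\\
&0\to\operatorname{Hom}(Q,P)\to E\to\operatorname{End}(Q)\times\operatorname{End}(P)\to0,
\end{aligned}$$
in which the surjections are homomorphisms of dg algebras.

We have $H^*E\cong H^*C(A)$ as graded algebras. By (2), also $H^*\operatorname{End}(Q)\cong H^*C(A_1)$ and $H^*\operatorname{End}(P)\cong H^*C(A_2)$ as graded algebras. Since $k$ is a field, these isomorphisms lift to $D(k)$. The three exact sequences therefore give the required triangles and ring homomorphisms. ∎

## 5. Proof of Theorem C

### 5.1. Reduction to a standard recollement

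**Lemma 4.** *Let $F:D(R)\to D(A)$ be a fully faithful triangle functor that preserves coproducts. There are $Z\in D(R,A)$ and a triangle autoequivalence $H$ of $D(R)$ with $F\circ H\cong(-)Z$.*

*Proof.* Let $T$ be a K-projective complex representing $F(R)$. Its dg endomorphism algebra has cohomology $R$, concentrated in degree $0$. The truncation $\tau_{\le0}$ of this dg algebra is a dg subalgebra $\Gamma$, with a quasi-isomorphism $\Gamma\to R$.

Take a semifree resolution $T'\to T$ of dg $\Gamma$-$A$-bimodules, and put $Z=R\otimes_\Gamma T'$. Since $k$ is a field, $T'$ is semifree over $\Gamma$. Hence $T\leftarrow T'\to Z$ are quasi-isomorphisms of dg $\Gamma$-$A$-bimodules. They identify left multiplication by $r\in R$ on $Z$ with the endomorphism $F(r)$ of $T$ in $D(A)$. So the functor $G=(-)Z$ satisfies $G(R)\cong F(R)$ and is bijective on $\operatorname{Hom}(R,R[n])$ for all $n$.

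The essential image of $F$ is triangulated and closed under coproducts. By (F2) it contains the image of $G$. Thus $G\cong F\circ H$ for a coproduct-preserving triangle functor $H$ with $H(R)\cong R$. The maps
$$\operatorname{Hom}(M,N[n])\to\operatorname{Hom}(H(M),H(N)[n])\qquad(n\in\mathbb Z)$$
are bijective for $M=N=R$. As $R$ and $H(R)$ are compact, (F2) gives bijectivity for $M=R$ and all $N$. A second use of (F2) gives it for all $M$ and $N$. So $H$ is fully faithful, and (F2) then shows that it is essentially surjective. ∎

**Lemma 5** (cf. [Han, Proposition 3]). *If $D(A)$ admits a recollement relative to $D(A_1)$ and $D(A_2)$, then it admits a standard one.*

*Proof.* Apply Lemma 4 to $j_!$ and $i_*$. After twisting the recollement by autoequivalences of $D(A_2)$ and $D(A_1)$, we may assume $j_!=(-)X$ and $i_*=(-)Z$. As in Section 3, $X$ is perfect over $A$ and $j^*=(-)X^*$.

Choose a triangle $X^*X\xrightarrow{\varepsilon_X}A\to W\to$ in $D(A,A)$, and put $Y=\operatorname{RHom}_A(Z,W)\in D(A,A_1)$. After forgetting the left action, $W$ lies in the image of $i_*$ by (R4), and the evaluation $YZ\to W$ becomes the counit $i_*i^!W\to W$. So this evaluation is invertible. Hence, naturally in $M\in D(A)$ and $N\in D(A_1)$,
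$$\operatorname{Hom}(MY,N)\cong\operatorname{Hom}(MYZ,NZ)\cong\operatorname{Hom}(MW,i_*N)\cong\operatorname{Hom}(M,i_*N).$$
The last step holds because $MX^*X=j_!j^*M$ has no nonzero maps to shifts of $i_*N$. Therefore $i^*\cong(-)Y$. ∎

### 5.2. Finite objects and bounded functors

In any derived category, let $D^{\le n}$ consist of the objects with no cohomology above degree $n$. Call an object $M$ *finite* if $\operatorname{Hom}(M,D^{\le n})=0$ for some $n\in\mathbb Z$. Finite objects form a triangulated subcategory. A module is finite exactly when it has finite projective dimension. Thus $S$ is smooth if and only if $S$ is finite in $D(S,S)$.

Call a triangle functor *bounded* if it maps $D^{\le0}$ into $D^{\le c}$ for some $c$. Composites of bounded functors are bounded. Tensoring with a complex that has bounded cohomology is a bounded functor. We need three observations.

- **(i)** A functor with a bounded right adjoint preserves finite objects.
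- **(ii)** If $F$ is bounded and fully faithful, and $F(M)$ is finite, then $M$ is finite.
- **(iii)** If $S$ is smooth and $U\in D(R,S)$ has bounded cohomology, then $\operatorname{RHom}_S(U,-)$ is bounded. The same holds with left and right exchanged.

Statements (i) and (ii) are immediate from the definitions. For (iii), forget the left actions. Adjunction gives
$$H^n\operatorname{RHom}_S(U,N)\cong\operatorname{Hom}_{D(S,S)}\bigl(S,\operatorname{Hom}_k(U,N)[n]\bigr).$$
If $U$ has no cohomology below degree $a$ and $N\in D^{\le0}$, then $\operatorname{Hom}_k(U,N)[n]\in D^{\le-a-n}$. As $S$ is finite, the group vanishes for all $n$ beyond a bound independent of $N$. This proves (iii).

### 5.3. The proof

By Lemma 5 we may assume that the recollement is standard, and use the notation of Section 3. Each of $X,X^*,Y,Y^*$ is perfect on one side, so has bounded cohomology. So does $Q=YY^*$, because $Y$ is perfect over $A_1$. So does $P$, by the triangle $P\to A\to Q\to$. In particular, the functors $I^*,I_*,J_!,J^*$ of both systems are bounded, as are $\Phi$ and $\Psi$.

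The right adjoint $M\mapsto XMX^*$ of $\Phi$ is also bounded. By (i) and (ii),
$$A_2\text{ is smooth}\iff P=\Phi(A_2)\text{ is finite in }D(A,A).\tag{3}$$

*Suppose that $A$ is smooth.* The functor $M\mapsto Y^*MY$ has the bounded right adjoint $\Psi$, and it sends $A$ to $Y^*Y\cong A_1$. By (i), $A_1$ is smooth. The endofunctor $(-)P$ of $D(A,A)$ has a bounded right adjoint by (iii), and it sends $A$ to $P$. By (i) and (3), $A_2$ is smooth.

*Suppose that $A_1$ and $A_2$ are smooth.* In both systems $J_*$ is bounded, by (iii) applied to $S=A_2$. The triangle $I_*I^!M\to M\to J_*J^*M\to$ shows that $I_*I^!$ is bounded. Hence so is $I^!\cong I^*I_*I^!$.

The right adjoint of $\Psi$ is a composite of two functors $I^!$, one from each system, so it is bounded. By (i), $Q=\Psi(A_1)$ is finite. By (3), $P$ is finite. The triangle $P\to A\to Q\to$ now shows that $A$ is finite in $D(A,A)$, that is, $A$ is smooth. ∎
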